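\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\V}[1]{\boldsymbol{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\np}{\mathbf{NP}}
\newcommand{\lin}{\text{Max-E$k$-LIN}_S(G)}

\title{A Short Proof of Optimal Inapproximability for\\ Generalized Linear Equations over a Finite Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized linear equation over a finite group $G$ requires a product of literals to lie in a fixed set $S\subseteq G$. Bhangale and Zhang gave an approximation algorithm for satisfiable systems of such equations. They proved that its ratio is optimal, unless $\mathbf{P}=\np$, whenever the subgroup generated by $S^{-1}S$ contains $[G,G]$. Their proof uses non-abelian Fourier analysis, Layered Label Cover, and the Bhangale--Khot analysis of satisfiable equations over non-abelian groups.

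We prove the same theorem without any of these tools. The reduction starts from ordinary Label Cover. Its soundness follows from one orthogonal decomposition of real-valued functions and the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

The approximability of a constraint satisfaction problem can change when the instance is promised to be satisfiable, and equations over a finite group $G$ are the basic example. Given an almost satisfiable system with three variables per equation, it is $\np$-hard to satisfy a $\frac{1}{|G|}+\eps$ fraction of it. This was proved by H{\aa}stad~\cite{Has01} for abelian groups, and by Engebretsen, Holmerin, and Russell~\cite{EHR04} in general. A satisfiable system over an abelian group, on the other hand, can be solved exactly~\cite{GR02}. For satisfiable systems over a non-abelian group, Bhangale and Khot~\cite{BK21} showed that the optimal ratio is $\frac{1}{|[G,G]|}$, where $[G,G]$ is the commutator subgroup.

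Bhangale and Zhang~\cite{BZ26} considered constraints that allow several values for the product. Throughout, the finite group $G$, a nonempty set $S\subseteq G$, and an integer $k\geq 3$ are fixed.

\begin{definition}[$\lin$]
A \emph{literal} is an expression $tX$, where $t\in G$ is a constant and $X$ is a variable ranging over $G$. An instance is a multiset of constraints
\[
(t_1X_{i_1})(t_2X_{i_2})\cdots(t_kX_{i_k})\in S,
\]
each on $k$ distinct variables. Its \emph{value} is the largest fraction of constraints that one assignment satisfies.
\end{definition}

Let $H_S$ be the smallest normal subgroup of $G$ that contains $[G,G]$ and has a coset containing $S$. Equivalently, $H_S$ is generated by $[G,G]$ together with $S^{-1}S=\{s^{-1}s' : s,s'\in S\}$. We give a new proof of the main theorem of~\cite{BZ26}.

\begin{theorem}[Bhangale and Zhang]\label{thm:main}
There is a polynomial-time $\frac{|S|}{|H_S|}$-approximation algorithm for satisfiable instances of $\lin$. If $S^{-1}S$ generates $H_S$, then for every $\eps>0$, achieving the ratio $\frac{|S|}{|H_S|}+\eps$ is $\np$-hard, even on satisfiable instances.
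\end{theorem}

Beyond elementary linear algebra, we use two standard results. The algorithm needs the solvability of linear systems over abelian groups, and the hardness proof needs the $\np$-hardness of Label Cover.

\begin{remark}
The convention that a constraint has distinct variables is implicit in the algorithm of~\cite{BZ26}, and it is necessary. Take $G=\mathbb{Z}_6$, $S=G\setminus\{0\}$ and $k=6$. With repetitions we could write $2(t+X+Y+Z)\neq0$, which says that $t+X+Y+Z\not\equiv0\pmod 3$. The hardness part of the theorem, applied to $\mathbb{Z}_3$, would then rule out every ratio above $\frac23$, whereas $\frac{|S|}{|H_S|}=\frac56$. Our hard instances have distinct variables, so the hardness part holds under either convention.
\end{remark}

\subsection{Related Work}

The closest work is~\cite{BZ26}, from which we take the algorithm and the distribution of the queries. We also use two of its ideas. The first is to count and decode only those coordinates on which a function sees more than the coset of $H_S$. The second is the convexity argument showing that averaging over $S$ is a strict contraction on such a coordinate. Everything we need from that paper is proved again here.

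The outline of the soundness analysis, including the way labels are sampled, is H{\aa}stad's~\cite{Has01}. Long codes and folding are due to Bellare, Goldreich, and Sudan~\cite{BGS98}. H{\aa}stad's analysis was carried over to non-abelian groups, with imperfect completeness and by means of representation theory, in~\cite{EHR04} and later in~\cite{BLZ25}.

Our decomposition is that of Efron and Stein~\cite{ES81}, taken relative to the cosets of a subgroup. Mossel~\cite{Mos10} showed that product Markov operators respect the usual Efron--Stein decomposition and contract its components, and we use the same principle. Chan~\cite{Chan16} used the usual decomposition, together with an invariance principle, to prove $\np$-hardness results for predicates over abelian groups.

\subsection{Techniques}

Write $H=H_S$, and assume that $S^{-1}S$ generates $H$. For a Label Cover constraint $\pi:[L]\to[R]$, the test picks uniform $\V x\in G^R$, $\V y\in G^L$ and $\V s\in S^L$, and defines $\V z$ by $x_{\pi(j)}y_jz_j=s_j$. It reads table entries at $\V x,\V y,\V z$ and checks that their product is in $S$.

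\subsubsection{Abelian Groups}

When $G$ is abelian, averaging over $\V s$ multiplies a character $\chi_1\otimes\cdots\otimes\chi_L$ by $\prod_j\E_{s\in S}[\chi_j(s)]$. The $j$th factor has modulus $1$ if $\chi_j$ is trivial on $H$, and smaller modulus otherwise. So, as observed in~\cite{BZ26}, the random choice of $\V s$ does the job of H{\aa}stad's noise inside the cosets of $H$, at no cost in completeness.

\subsubsection{Non-abelian Groups}

For general $G$, the proof in~\cite{BZ26} expands the acceptance probability over the irreducible representations of $G$. Those that are trivial on $H$ give the main term. The other one-dimensional ones lead to sums of matrix Fourier coefficients, which are split into three ranges by degree and dimension. Those of higher dimension are handled by two claims from the revised version of~\cite{BK21}, and this step requires Layered Label Cover.

We start from the observation that the abelian argument uses only one feature of a character, namely the set $J$ of coordinates on which it is nontrivial on $H$. The decomposition of a function according to $J$ can be defined over any group by averaging over cosets. Moreover, \emph{once $\V x$ is fixed}, the passage from $\V y$ to $\V z$ acts independently on the $L$ coordinates, whatever $\pi$ is. This passage preserves the $J$th component and shrinks it exponentially in $|J|$. On that component it depends on $x_i$, for $i\notin\pi(J)$, only through the coset $x_iH$.

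These three facts suffice for H{\aa}stad's decoding. We apply them directly to the indicator functions of the table values, so no matrix-valued functions appear and no split by degree or dimension is needed.

\subsection{Organization}

Section~\ref{sec:prelim} recalls Label Cover and defines the decomposition. Section~\ref{sec:alg} proves the algorithmic part of Theorem~\ref{thm:main}, and Section~\ref{sec:hard} proves the hardness part for all $k\geq3$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Label Cover}

\begin{definition}[Label Cover]
An instance $\Psi$ is a bipartite graph $(U,V,E)$ with a map $\pi_e:[L]\to[R]$ on each edge. A labeling $\ell$ gives each $u\in U$ a label in $[L]$ and each $v\in V$ a label in $[R]$. It satisfies $e=(u,v)$ if $\pi_e(\ell(u))=\ell(v)$. The value of $\Psi$ is the largest fraction of edges that one labeling satisfies.
\end{definition}

\begin{theorem}[\cite{AS98,ALMSS98,Raz98}]\label{thm:lc}
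For every $\eta>0$ there are constants $L$ and $R$ for which it is $\np$-hard to distinguish Label Cover instances of value $1$ from those of value at most $\eta$.
\end{theorem}

\subsection{Functions on $G^n$}

Bold letters denote tuples. Tuples are multiplied coordinatewise, and $t\V x=(tx_1,\dots,tx_n)$ for $t\in G$. Expectations are over uniform distributions. We write $L^2(G^n)$ for the space of \emph{real} functions on $G^n$, with $\langle f,g\rangle=\E_{\V x}[f(\V x)g(\V x)]$ and $\|f\|^2=\langle f,f\rangle$.

From now on $H=H_S$. Since $H$ is normal, its left and right cosets agree. Let $W^0\subseteq L^2(G)$ consist of the functions that are constant on each coset of $H$. Its orthogonal complement $W^1$ consists of the functions with mean zero on each coset. Expanding $L^2(G^n)=(W^0\oplus W^1)^{\otimes n}$ gives the orthogonal decomposition
\[
L^2(G^n)=\bigoplus_{J\subseteq[n]}W_J,
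\]
where $W_J$ is the tensor product whose $j$th factor is $W^1$ for $j\in J$ and $W^0$ for $j\notin J$. We write $f_J$ for the component of $f$ in $W_J$, so that $\sum_J\|f_J\|^2=\|f\|^2$.

Let $x_j$ range over a coset of $H$ while the other coordinates stay fixed. Then $f_J$ has mean zero if $j\in J$, and is constant if $j\notin J$, because this is true of the product functions that span $W_J$. In particular,
\begin{equation}\label{eq:empty}
f_\emptyset(\V x)=\E_{\V w\in H^n}[f(\V w\V x)].
\end{equation}
We also recall that the operator norm of a tensor product of linear maps between Euclidean spaces is the product of their operator norms.

\section{An Approximation Algorithm}\label{sec:alg}

\begin{theorem}[\cite{BZ26}]\label{thm:alg}
Given a satisfiable instance of $\lin$, one can find in polynomial time an assignment that satisfies at least a $\frac{|S|}{|H|}$ fraction of the constraints.
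\end{theorem}

\begin{proof}
The group $G/H$ is abelian, and all of $S$ maps to a single element $SH$ of it. Modulo $H$, each constraint therefore becomes a linear equation over $G/H$ with right-hand side $SH$. The image of a satisfying assignment solves this system. A solvable linear system over a fixed finite abelian group can be solved in polynomial time~\cite{GR02}, and doing so gives a coset for each variable.

Assign to each variable an independent uniform element of its coset. The product in any constraint then lies in $SH$. It is uniform on $SH$, as one sees by fixing all variables of the constraint except the last. So each constraint holds with probability $|S|/|H|$. To derandomize, fix the variables one at a time without decreasing the conditional expectation of the number of satisfied constraints.
\end{proof}

\section{Hardness of $\lin$}\label{sec:hard}

In this section we assume that $S^{-1}S$ generates $H$.

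\paragraph{Main Reduction.}
From a Label Cover instance $\Psi$ we build an instance $\Phi$ with the following variables.
\begin{itemize}
\item For each $v\in V$ there is a variable $A_v(\V x)$ for every $\V x\in G^R$ with $x_1=1_G$. For any other $\V x\in G^R$, we let $A_v(\V x)$ stand for the literal $x_1A_v(x_1^{-1}\V x)$. Under every assignment the table $A_v$ is then \emph{folded}: $A_v(t\V x)=tA_v(\V x)$ for all $t\in G$.
\item For each $u\in U$ there are two variables $B_u(\V y)$ and $C_u(\V y)$ for every $\V y\in G^L$.
\item There are $k-3$ padding variables $D_4,\dots,D_k$.
\end{itemize}
The instance has one constraint for each outcome of the following test.
\begin{enumerate}
\item Pick $e=(u,v)\in E$, $\V x\in G^R$, $\V y\in G^L$ and $\V s\in S^L$, uniformly and independently.
\item Put $z_j=y_j^{-1}x_{\pi_e(j)}^{-1}s_j$ for $j\in[L]$.
\item Check that $A_v(\V x)\,B_u(\V y)\,C_u(\V z)\,D_4\cdots D_k\in S$.
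\end{enumerate}
Each constraint has $k$ distinct variables. For constant $L$ and $R$, the construction takes polynomial time.

\subsection{Completeness}

Suppose that $\ell$ satisfies every edge. Set $A_v(\V x)=x_{\ell(v)}$, which is a folded table, and set $B_u(\V y)=C_u(\V y)=y_{\ell(u)}$ and $D_4=\dots=D_k=1_G$. With $j=\ell(u)$, the product in the test is $x_{\pi_e(j)}y_jz_j=s_j\in S$. Hence $\Phi$ is satisfiable.

\subsection{Soundness}

\begin{lemma}\label{lem:sound}
There is $\lambda\in(0,1)$, depending only on $G$ and $S$, such that if $\Psi$ has value at most $\eta$, then $\Phi$ has value at most
\[
\frac{|S|}{|H|}+|G|^3\sqrt{\frac{\eta}{1-\lambda^2}}.
\]
\end{lemma}

To prove the lemma, fix an assignment to $\Phi$ and a triple $(a,b,c)\in G^3$. Let $f^v$, $g^u$ and $h^u$ be the indicator functions of $A_v=a$, $B_u=b$ and $C_u=c$. Each has norm at most $1$. Separating the component $f^v_\emptyset$, we get
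\begin{equation}\label{eq:split}
\Pr[A_v(\V x)=a,\ B_u(\V y)=b,\ C_u(\V z)=c]
=\E\big[f^v_\emptyset(\V x)\,g^u(\V y)\,h^u(\V z)\big]+\E_e[\Theta_e],
\end{equation}
where
\[
\Theta_e=\E_{\V x,\V y,\V s}\big[(f^v-f^v_\emptyset)(\V x)\,g^u(\V y)\,h^u(\V z)\big].
\]

\subsubsection{Bounding the first term in (\ref{eq:split})}

If $t\in H$ and $\V w\in H^R$ are uniform and independent, then $t\V w$ is uniform in $H^R$. By~\eqref{eq:empty} and folding,
\[
f^v_\emptyset(\V x)=\Pr_{t,\V w}[A_v(t\V w\V x)=a]=\Pr_{t,\V w}[tA_v(\V w\V x)=a]\leq\frac1{|H|},
\]
since for each $\V w$ at most one $t$ works. Therefore
\begin{equation}\label{eq:first}
\E\big[f^v_\emptyset(\V x)\,g^u(\V y)\,h^u(\V z)\big]\leq\frac1{|H|}\Pr[B_u(\V y)=b,\ C_u(\V z)=c].
\end{equation}

\subsubsection{Bounding the second term in (\ref{eq:split})}

We first look at a single coordinate. For $x\in G$, define an operator $T_x$ on $L^2(G)$ by
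\[
(T_x\varphi)(y)=\E_{s\in S}[\varphi(y^{-1}x^{-1}s)].
\]
The next claim supplies the constant $\lambda$. It is the only place where we use that $S^{-1}S$ generates $H$.

\begin{claim}\label{clm:one}
There is $\lambda\in(0,1)$ such that for every $x\in G$:
\begin{enumerate}
\item[(i)] $T_x$ maps $W^0$ into $W^0$ and $W^1$ into $W^1$;
\item[(ii)] the restriction of $T_x$ to $W^0$ has norm at most $1$ and depends only on the coset $xH$;
\item[(iii)] the restriction of $T_x$ to $W^1$ has norm at most $\lambda$.
\end{enumerate}
\end{claim}

\begin{proof}
The function $T_x\varphi$ is the average of the functions $\varphi_s(y)=\varphi(y^{-1}x^{-1}s)$ over $s\in S$. The map $y\mapsto y^{-1}x^{-1}s$ is a bijection of $G$, so $\|\varphi_s\|=\|\varphi\|$. As $H$ is normal, this bijection permutes the cosets of $H$, and the permutation depends on $x$ only through $xH$. This gives (i) and (ii).

For (iii), suppose that $\varphi\in W^1$ and $\|T_x\varphi\|=\|\varphi\|$. Euclidean balls are strictly convex, so the functions $\varphi_s$ are all equal. This means that $\varphi(ts)=\varphi(ts')$, or equivalently $\varphi(t)=\varphi(ts^{-1}s')$, for all $t\in G$ and $s,s'\in S$. Since $S^{-1}S$ generates $H$, we get $\varphi\in W^0\cap W^1=\{0\}$. Thus $\|T_x\varphi\|<1$ for every unit vector $\varphi\in W^1$. The unit sphere is compact and $G$ is finite, so (iii) follows.
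\end{proof}

\begin{claim}\label{clm:edge}
Fix an edge $e=(u,v)$, and write $\pi,f,g,h$ for $\pi_e,f^v,g^u,h^u$. Then
\begin{equation}\label{eq:edge}
(1-\lambda^2)\,\Theta_e^2\leq\sum_{\emptyset\neq J\subseteq[L]}\ \sum_{\emptyset\neq I\subseteq\pi(J)}\frac{\|f_I\|^2\,\|g_J\|^2}{|J|}.
\end{equation}
\end{claim}

\begin{proof}
Fix $\V x$ and put $T_{\V x}=T_{x_{\pi(1)}}\otimes\cdots\otimes T_{x_{\pi(L)}}$. The $s_j$ are independent, so $\E_{\V s}[h(\V z)]=(T_{\V x}h)(\V y)$. By Claim~\ref{clm:one}(i), $T_{\V x}$ maps each $W_J$ into itself. Hence
\[
\E_{\V y,\V s}[g(\V y)h(\V z)]=\langle g,T_{\V x}h\rangle=\sum_{J\subseteq[L]}P_J(\V x),
\qquad\text{where } P_J(\V x)=\langle g_J,T_{\V x}h_J\rangle .
\]
The restriction of $T_{\V x}$ to $W_J$ is the tensor product of the restrictions of its factors to $W^1$ (for $j\in J$) and to $W^0$ (for $j\notin J$). This has two consequences.
\begin{itemize}
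\item By (ii) and (iii), $|P_J(\V x)|\leq\lambda^{|J|}\|g_J\|\|h_J\|$ for every $\V x$.
\item If $i\notin\pi(J)$, then $x_i$ occurs only in factors with $j\notin J$. By (ii), $P_J$ stays constant as $x_i$ ranges over a coset of $H$. So $\langle f_I,P_J\rangle=0$ whenever $I$ contains such an $i$.
\end{itemize}
Let $F_J=\sum_{\emptyset\neq I\subseteq\pi(J)}f_I$, and note that $F_\emptyset=0$. The two consequences give
\[
|\Theta_e|=\Big|\sum_J\langle f-f_\emptyset,P_J\rangle\Big|
=\Big|\sum_{J\neq\emptyset}\langle F_J,P_J\rangle\Big|
\leq\sum_{J\neq\emptyset}\lambda^{|J|}\,\|F_J\|\,\|g_J\|\,\|h_J\|.
\]
By the Cauchy--Schwarz inequality and $\sum_J\|h_J\|^2\leq1$,
\[
\Theta_e^2\leq\sum_{J\neq\emptyset}\lambda^{2|J|}\,\|F_J\|^2\,\|g_J\|^2 .
\]
Now $\|F_J\|^2=\sum_{\emptyset\neq I\subseteq\pi(J)}\|f_I\|^2$, and for $m=|J|$ we have $m\lambda^{2m}\leq\sum_{r=0}^{m-1}\lambda^{2r}\leq\frac1{1-\lambda^2}$. This proves~\eqref{eq:edge}.
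\end{proof}

\paragraph{Decoding strategy.}
The vertices choose their labels independently, as follows.
\begin{enumerate}
\item A vertex $u\in U$ picks a nonempty set $J\subseteq[L]$ with probability $\|g^u_J\|^2$, and then a uniform label from $J$.
\item A vertex $v\in V$ picks a nonempty set $I\subseteq[R]$ with probability $\|f^v_I\|^2$, and then a uniform label from $I$.
\end{enumerate}
At each vertex these probabilities sum to at most $1$. With the remaining probability the vertex takes the label $1$.

Suppose that the endpoints of $e=(u,v)$ pick sets with $I\subseteq\pi_e(J)$. Whichever label $v$ takes has a preimage in $J$, and $u$ takes that preimage with probability $1/|J|$. So the probability that $e$ is satisfied is at least the right-hand side of~\eqref{eq:edge}. No labeling satisfies more than an $\eta$ fraction of the edges, and therefore $(1-\lambda^2)\E_e[\Theta_e^2]\leq\eta$. It follows that
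\begin{equation}\label{eq:second}
\E_e[\Theta_e]\leq\sqrt{\frac{\eta}{1-\lambda^2}}.
\end{equation}

\paragraph{Finishing the proof.}
By \eqref{eq:split}, \eqref{eq:first} and \eqref{eq:second}, every triple $(a,b,c)$ satisfies
\[
\Pr[A_v(\V x)=a,\ B_u(\V y)=b,\ C_u(\V z)=c]\leq\frac1{|H|}\Pr[B_u(\V y)=b,\ C_u(\V z)=c]+\sqrt{\frac{\eta}{1-\lambda^2}}.
\]
Let $d$ be the value of $D_4\cdots D_k$ under our assignment, with $d=1_G$ if $k=3$. For each pair $(b,c)$, exactly $|S|$ elements $a$ satisfy $abcd\in S$. Summing over these triples shows that the test accepts with probability at most
\[
\frac{|S|}{|H|}+|S||G|^2\sqrt{\frac{\eta}{1-\lambda^2}},
\]
which proves Lemma~\ref{lem:sound}.\qed

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm is Theorem~\ref{thm:alg}. For the hardness part, apply the reduction to the instances of Theorem~\ref{thm:lc} with $\eta=(1-\lambda^2)\eps^2/(4|G|^6)$. If $\Psi$ has value $1$, then $\Phi$ is satisfiable. If $\Psi$ has value at most $\eta$, then $\Phi$ has value at most $\frac{|S|}{|H|}+\frac\eps2$ by Lemma~\ref{lem:sound}. An algorithm with ratio $\frac{|S|}{|H|}+\eps$ on satisfiable instances would tell these two cases apart.
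\end{proof}

\end{document}
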